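\documentclass[a4paper,abstracton,11pt]{scrartcl}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newcommand{\cat}{{}^\frown}

\title{Asymmetric factorizations of graphs with infinite minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of infinite minimum degree $\delta$ in which each infinite cardinal $\alpha$ is the degree of at most $2^\alpha$ vertices. Stawiski and Wilson proved that the distinguishing index of $G$ is at most $3$. We show that for every cardinal $k$ with $3\le k\le\delta$, the edges of $G$ can be colored with $k$ colors so that every color class on its own is an asymmetric spanning subgraph, and no two classes are isomorphic. We also find $2^{|G|}$ pairwise non-isomorphic asymmetric spanning subgraphs of $G$. In particular the distinguishing index is at most $2$, a property that we show to be strictly weaker than having one such subgraph. For connected $\alpha$-regular graphs we obtain the case $k=2$ as well, and we prove that they all have spanning forests without nontrivial self-embeddings if and only if there is no $\omega$-Erd\H{o}s cardinal less than or equal to $\alpha$.
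\end{abstract}

All graphs in this note are simple and undirected. A graph is \emph{asymmetric} if the identity is its only automorphism. An edge coloring, not necessarily proper, is \emph{distinguishing} if no other automorphism takes each edge to an edge of the same color, and the \emph{distinguishing index} $D'(G)$ is the smallest number of colors in such a coloring of $G$. A \emph{factor} of $G$ is a spanning subgraph, and a \emph{factorization} is a family of factors whose edge sets partition $E(G)$. Thus the factors in a factorization are the color classes of an edge coloring.

If $G$ has an asymmetric factor then $D'(G)\le 2$, since we may use one color on the factor and another off it. Finding an asymmetric factor is harder than finding a distinguishing coloring: the coloring has to break only the automorphisms of $G$, whereas the factor may have automorphisms that $G$ does not have. We will see in Proposition \ref{prop:tree} that the two problems have different answers even for trees with infinite minimum degree.

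The subject goes back to Babai \cite{babai} and to Albertson and Collins \cite{ac}, and the parameter $D'$ is due to Kalinowski and Pil\'sniak \cite{kp}. Broere and Pil\'sniak \cite{bp} proved $D'(G)\le2$ for connected $\aleph_0$-regular graphs. Lehner \cite{lehner} extended this to countable connected graphs in which every nontrivial automorphism moves infinitely many edges, and Lei, Wang, and Zhao \cite{lwz} recently gave a list version of his theorem. For arbitrary infinite degrees, Stawiski and Wilson \cite{sw} settled a conjecture from \cite{lps} by finding an asymmetric spanning forest in every connected regular graph. They then considered graphs $G$ satisfying the following condition:
\begin{equation}\tag{$*$}\label{star}
\text{all degrees are infinite, and each $\alpha$ is the degree of at most $2^\alpha$ vertices.}
\end{equation}
They proved that \eqref{star} implies $D'(G)\le3$, and asked whether it implies $D'(G)\le 2$ \cite[Theorem 4 and Question 5]{sw}. They also drew attention to the problem of finding asymmetric factors, and noted that spanning forests cannot solve it under \eqref{star}.

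Our main result, Theorem \ref{thm:main}, says that a graph satisfying \eqref{star} has a factorization into $k$ pairwise non-isomorphic asymmetric factors for every $k$ from $3$ up to the minimum degree. So there is a coloring with three colors in which any one color class already destroys all symmetry, with no help from the other two or from $G$. The same proof gives the largest possible number of non-isomorphic asymmetric factors. The closest earlier factorization result that we know is due to Stawiski \cite{stawiski}; combined with Babai's trees, it gives the case in which $G$ is connected and $\alpha$-regular and $k=\alpha$. We obtain the remaining value $k=2$ only for connected regular graphs, in Theorem \ref{thm:regular}. In Theorem \ref{thm:embed} we determine exactly when the spanning forest of Stawiski and Wilson can be made to have no nontrivial self-embeddings.

Let us fix some notation. We write $|G|$ for the order of $G$ and $d(v)$ for the degree of $v$ in $G$. Cardinals are identified with initial ordinals. We will use the theorem of Babai \cite{babai} that each infinite cardinal $\mu$ is the order of $2^\mu$ pairwise non-isomorphic asymmetric trees. The vertices of a tree of order $\mu$ can be listed in order type $\mu$ so that every vertex but the first has exactly one earlier neighbor: choose a root and any listing of type $\mu$, and insert before each vertex its unlisted ancestors. We always embed trees one vertex at a time along such a list.

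The following lemma will provide vertices with private neighbors. It is related to the theorem of Milner and Shelah \cite{ms,shelah74} that a family of nonempty sets has a transversal if each element of a member $A$ lies in at most $|A|$ members. We need to allow an element of $A$ to lie in many larger members.

\begin{lem}\label{lem:refine}
Let $(A_x)_{x\in X}$ be a family of infinite sets. Suppose that for every element $y$ and every uncountable cardinal $\nu$, fewer than $\nu$ indices $x$ satisfy both $y\in A_x$ and $|A_x|<\nu$. Then there are pairwise disjoint sets $S_x\subseteq A_x$ with $|S_x|=|A_x|$ for all $x\in X$.
\end{lem}
\begin{proof}
Let $Y=\bigcup_x A_x$, which we may take to be disjoint from $X$. We use induction on $\kappa=|X\cup Y|$. If $\kappa$ is countable, we visit each index $x$ infinitely often and put a new element of $A_x$ into $S_x$ at each visit. So let $\kappa$ be uncountable.

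For each $x\in X$, list $A_x$ in order type $|A_x|$. For each $y\in Y$, list the indices $x$ with $y\in A_x$ in nondecreasing order of $|A_x|$. The hypothesis for $\nu=\mu^+$ allows us to give the block of indices with $|A_x|=\mu$ order type at most $\mu$. Fewer than $\mu$ indices precede this block, by the hypothesis for $\nu=\mu$ or because $\mu=\aleph_0$. Hence the position of $x$ in the list of $y$ is less than $|A_x|$.

Write $X\cup Y$ as the union of a continuous increasing chain $(M_\xi)_{\omega\le\xi<\kappa}$, with $M_\omega=\emptyset$ and $|M_\xi|\le|\xi|$, such that
\begin{enumerate}[(1)]
\item if $z\in M_\xi$, then $M_\xi$ contains every entry of the list of $z$ with position less than $\xi$, and
\item if $x\in X\cap M_{\xi+1}$ and $|A_x|>|\xi|$, then $A_x$ has $|\xi|$ elements in $M_{\xi+1}\setminus M_\xi$.
\end{enumerate}
To get $M_{\xi+1}$, add the next member of a fixed enumeration of $X\cup Y$ to $M_\xi$ and close under these requirements in $\omega$ steps. Condition (1) is preserved at limits.

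Let $X_\xi$ consist of those $x\in X\cap M_{\xi+1}$ for which $x\notin M_\xi$ or $|A_x|>|\xi|$. For $x\in X_\xi$ put $A_x^\xi=A_x\cap(M_{\xi+1}\setminus M_\xi)$. If $|A_x|\le|\xi|$, then (1) shows that $A_x$ misses $M_\xi$ and is contained in $M_{\xi+1}$, so $A^\xi_x=A_x$. Otherwise $|A_x^\xi|=|\xi|$ by (2). The family $(A^\xi_x)_{x\in X_\xi}$ therefore inherits our hypothesis for $\nu\le|\xi|$, and it satisfies the hypothesis for $\nu>|\xi|$ because $|X_\xi|\le|\xi|$. By induction it has pairwise disjoint subsets $S^\xi_x$ of full cardinality. The sets $S_x=\bigcup_\xi S^\xi_x$ are pairwise disjoint. Suppose that $x\in M_{\xi+1}\setminus M_\xi$. If $|A_x|\le|\xi|$ then $|S^\xi_x|=|A_x|$, and otherwise $S^\eta_x\neq\emptyset$ whenever $\xi\le\eta<|A_x|$. In both cases $|S_x|=|A_x|$.
\end{proof}

We begin with regular graphs, where two colors are enough. The next theorem strengthens the bound $D'(G)\le 2$ of \cite[Theorem 2]{sw} by making both color classes asymmetric.

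\begin{thm}\label{thm:regular}
Every connected regular graph $G$ of infinite degree has a factorization into two non-isomorphic asymmetric factors.
\end{thm}
\begin{proof}
Let $\alpha$ be the degree. Since $G$ is connected, we may assume that $V(G)$ is the ordinal $\alpha$. Applying Lemma \ref{lem:refine} to the neighborhoods and halving the resulting sets, we obtain a partition $V(G)=V_1\cup V_2$ in which every vertex has $\alpha$ neighbors in each part.

Next we cover $V(G)$ by disjoint trees in $\alpha$ steps. At step $\xi$, choose an asymmetric tree not isomorphic to any earlier one. We take it to have order $|\xi|+\aleph_0$ if $\alpha$ is uncountable, and to be finite otherwise (there are infinitely many finite asymmetric trees). Fewer than $\alpha$ vertices have been covered, so we can embed the tree among the uncovered vertices of one part, with the least uncovered vertex in its image. The trees in $V_i$ form an asymmetric forest $F_i$ with vertex set $V_i$ and all degrees less than $\alpha$, and $F_1\not\cong F_2$.

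Give an edge inside $V_i$ color $i$ if it belongs to $F_i$, and color $3-i$ otherwise. Give an edge between the parts color $i$ if its larger end is in $V_i$. Now for each pair $w<w'$ in the same part, choose a neighbor $z>w'$ of $w$ in the other part, using different vertices $z$ for different pairs. This is possible because there are $\alpha$ pairs and each has $\alpha$ candidates. If $zw'$ is an edge, change its color. No other edge with larger end $z$ is changed, so $z$ is joined to $w$, and not to $w'$, in the color of the part containing $z$.

Let $H_i$ be the factor of color $i$. A vertex $v$ has fewer than $\alpha$ smaller neighbors, and at most one edge with smaller end $v$ was changed for each $w<v$. Hence the vertices of degree less than $\alpha$ in $H_i$ are exactly those of $V_i$, and they induce $F_i$. It follows that $H_1\not\cong H_2$ and that every automorphism of $H_i$ fixes $V_i$ pointwise. The remaining vertices have distinct neighborhoods in $V_i$, so they are fixed too.
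\end{proof}

For graphs that are not regular we follow the outline of \cite[Theorem 4]{sw}, fixing a maximal family of disjoint trees and then identifying the other vertices by their neighbors. In that proof a separate color marks the trees. Here they must be visible inside a single factor, so we subdivide their edges by vertices that will have degree two. The difficulty is that other vertices may need these very vertices as neighbors, and the division into heavy and light vertices below is designed to prevent this.

\begin{thm}\label{thm:main}
Let $G$ be a graph satisfying \eqref{star}, with minimum degree $\delta$. For every cardinal $k$ with $3\le k\le\delta$, there is a factorization of $G$ into $k$ pairwise non-isomorphic asymmetric factors. Moreover, $G$ has $2^{|G|}$ pairwise non-isomorphic asymmetric factors.
\end{thm}
\begin{proof}
By recursion on degree, call a vertex $x$ \emph{heavy} if for some uncountable cardinal $\nu\le d(x)$ it has at least $\nu$ light neighbors of degree less than $\nu$, and \emph{light} otherwise. If $x$ is heavy, let $b(x)$ be such a cardinal $\nu$, and let $A_x$ be a set of $b(x)$ light neighbors of degree less than $b(x)$. If $x$ is light, let $b(x)=d(x)$. A light vertex $x$ is \emph{terminal} if it has $d(x)$ heavy neighbors. All other vertices, heavy or light, are \emph{nonterminal}. For a light nonterminal vertex $x$, let $A_x$ be the set of its light neighbors. Then $|A_x|=b(x)$ for all nonterminal $x$, and $b(x)\ge\delta$ for all $x$.

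The sets $A_x$ satisfy the hypothesis of Lemma \ref{lem:refine}. Indeed, let $y$ be light and $\nu$ uncountable. The light vertices $x$ with $y\in A_x$ and $|A_x|<\nu$ are light neighbors of $y$ of degree less than $\nu$, so there are fewer than $\nu$ of them. If some heavy $x$ has $y\in A_x$ and $|A_x|<\nu$, then $y$ has fewer than $\nu$ neighbors altogether.

So there are pairwise disjoint sets $S_x\subseteq A_x$ with $|S_x|=b(x)$. We call the members of $S_x$ the \emph{children} of $x$, and $x$ their \emph{parent}. Removing at most one member from each $S_x$, we may assume that no two vertices are children of each other. Let $I$ be a set of $k$ colors, and partition each $S_x$ into sets $S_{x,i}$, $i\in I$, of cardinality $b(x)$. The members of $S_{x,i}$ are the \emph{$i$-children} of $x$, and are said to have \emph{class} $i$. A vertex has at most one class, and heavy vertices have none. For each $i$, choose one $i$-child of every heavy vertex, and let $L_i$ be the set of chosen vertices.

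For each cardinal $\mu$ with $\delta\le\mu\le|G|$, let $X_\mu$ consist of the vertices of degree at most $\mu$ and their neighbors. Condition \eqref{star} gives $|X_\mu\times I|\le2^\mu$. By Babai's theorem we can choose asymmetric trees $B(x,\mu,i)$ of order $\mu$, for $x\in X_\mu$ and $i\in I$, so that different triples receive non-isomorphic trees.

An \emph{$i$-link} is a path $ht_1h'$ or $ht_1t_2h'$ in $G$ such that
\begin{itemize}
\item $h$ and $h'$ are nonterminal,
\item each inner vertex is an $i$-child of the vertex before it, and
\item either $h'$ is an $i$-child of the vertex before it, or $h'$ is heavy and the vertex before it is terminal.
\end{itemize}
An \emph{$i$-seed} is a subdivision of some tree $B(x,\mu,i)$, contained in $G-L_i$, in which every edge is replaced by an $i$-link and $x$ is one of the original vertices. We call its original vertices \emph{hubs} and its subdividing vertices \emph{connectors}. For each $i$, use Zorn's lemma to choose a maximal family of vertex-disjoint $i$-seeds. From now on ``$i$-seed'' refers to this family. Different seeds come from different triples, and so from non-isomorphic trees. Let $T_i$ be the union of $L_i$ and the set of connectors of the $i$-seeds. All vertices of $T_i$ have class $i$, and the edge from a connector to its parent lies in its seed.

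Let $R_i^0$ be the set of vertices of the $i$-seeds. Obtain $R_i^{\eta+1}$ from $R_i^\eta$ by adding every vertex $v\notin L_i$ that is either
\begin{itemize}
\item nonterminal, with at least two $i$-children in $R_i^\eta$, or
\item terminal, with $d(v)$ heavy neighbors in $R_i^\eta$.
\end{itemize}
Take unions at limit ordinals, and let $R_i$ be the set at which this sequence stabilizes.

\begin{claim}\label{cl:cover}
$R_i=V(G)\setminus L_i$ for every $i\in I$.
\end{claim}

Suppose that $Z=V(G)\setminus(R_i\cup L_i)$ is nonempty, and let $\mu$ be the least value of $b$ on $Z$. A nonterminal vertex of $Z$ has at most one $i$-child in $R_i$ and at most one in $L_i$, so it has at least $\mu$ $i$-children in $Z$. A terminal vertex $v\in Z$ has fewer than $d(v)$ heavy neighbors in $R_i$ and none in $L_i$, so it has at least $\mu$ heavy neighbors in $Z$.

It follows that from any nonterminal $h\in Z$ we can start an $i$-link in $Z$ whose other vertices avoid a given set of fewer than $\mu$ vertices. Namely, choose an $i$-child $t_1$ of $h$. If $t_1$ is terminal, finish with a heavy neighbor of $t_1$. If not, choose an $i$-child of $t_1$; finish there if it is nonterminal, and otherwise finish with one of its heavy neighbors. Each choice is made among at least $\mu$ vertices of $Z$.

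Take $z\in Z$ with $b(z)=\mu$. Let $x=z$ if $z$ is nonterminal, and otherwise let $x$ be a heavy neighbor of $z$ in $Z$. In either case $x$ is a nonterminal member of $Z\cap X_\mu$. Starting at $x$ and adding one link at a time, we build a subdivision of $B(x,\mu,i)$ in $Z$, using fewer than $\mu$ vertices before each step. This contradicts the maximality of the family of $i$-seeds and proves Claim \ref{cl:cover}.

In particular there is at least one $i$-seed, since otherwise $R_i$ would be empty. A terminal vertex $v\notin T_i$ is not in any $i$-seed, so it belongs to $R_i^{\eta+1}\setminus R_i^\eta$ for a unique $\eta$. Let $Y_i(v)$ be the set of its heavy neighbors in this $R_i^\eta$. Then $|Y_i(v)|=d(v)$.

We are ready to color the edges. The first two rules are as follows.
\begin{enumerate}[(A)]
\item Every edge of an $i$-seed receives color $i$.
\item Every edge from a vertex $x\notin T_i$ to an $i$-child of $x$ receives color $i$.
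\end{enumerate}
An edge given color $i$ by these rules either joins a vertex of class $i$ to its parent, or joins a terminal vertex of class $i$ to a heavy vertex other than its parent. No edge is of both kinds, and in each case the edge determines $i$. So the rules are consistent. They color at most two edges at each terminal vertex.

Next we color the remaining edges between terminal and heavy vertices. For each $\mu$, we treat the terminal vertices of degree $\mu$ one at a time, along a well-ordering of type at most $2^\mu$. Let $v$ be the current vertex and let $I(v)=\{i\in I: v\notin T_i\}$. Since $k\le\mu$, we can choose pairwise distinct vertices $y_{i,\xi}\in Y_i(v)$, for $i\in I(v)$ and $\xi<\mu$, whose edges to $v$ are still uncolored. Let $P\subseteq\mu$ be a set of cardinality $\mu$, to be specified in a moment.
\begin{enumerate}[(A)]\setcounter{enumi}{2}
\item The edge $vy_{i,\xi}$ receives color $i$ if $\xi\in P$, and otherwise a color that is neither $i$ nor the class of $v$. Any other uncolored edge from $v$ to a heavy vertex receives a color that is not the class of $v$.
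\end{enumerate}
For $i\in I(v)$, let $N_i(v)$ be the set of vertices in $Y_i(v)$ joined to $v$ in color $i$. Then $|N_i(v)|=\mu$. We choose $P$ so that the following holds for every earlier terminal vertex $w$ of degree $\mu$:
\begin{equation}\label{eq:diff}
N_i(v)\mathbin{\triangle}N_i(w)\text{ is infinite for all }i\in I(v)\cap I(w).
\end{equation}
Failure for a given pair $(w,i)$ determines $P$ up to a finite set, so each pair excludes at most $\mu$ sets. There are fewer than $2^\mu$ pairs and there are $2^\mu$ candidates for $P$, so a suitable $P$ exists. The last rule, like the previous one, uses $k\ge3$.
\begin{enumerate}[(A)]\setcounter{enumi}{3}
\item Every remaining edge receives a color that is not the class of either of its ends.
\end{enumerate}

Let $H_i$ be the factor of color $i$. Call a set $D$ of edges of $G$ \emph{$i$-spare} if none of its edges has an end of class $i$ and each terminal vertex is incident with only finitely many of them. For such a set, the graph $H_i+D$ has the following properties.
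\begin{enumerate}[(i)]
\item An edge at a vertex $c$ of class $i$ was colored $i$ by (A) or (B), unless $c$ is terminal, $c\notin T_i$, and the other end is in $Y_i(c)$.
\item The vertices of $L_i$ have degree one, the connectors of the $i$-seeds have degree two, and all other vertices have infinite degree. Each light vertex $v\notin T_i$ has degree $d(v)$.
\item The heavy vertices are exactly the neighbors of the vertices of degree one, and each has just one such neighbor.
\end{enumerate}
Property (i) is immediate from (C) and (D). By (i), a vertex of $L_i$ is adjacent only to its parent, and a connector only to its two neighbors in its seed. A vertex $v\notin T_i$ is adjacent to its $b(v)$ $i$-children if it is nonterminal, and to all of $N_i(v)$ if it is terminal. This gives (ii) and (iii).

\begin{claim}\label{cl:rigid}
Let $D$ be $i$-spare and $D'$ be $j$-spare. If $\varphi$ is an isomorphism from $H_i+D$ to $H_j+D'$, then $i=j$ and $\varphi$ is the identity.
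\end{claim}

By (ii), the edges of the $i$-seeds are exactly the edges of $H_i+D$ with an end of degree two, and likewise for $j$. So $\varphi$ maps each $i$-seed onto a $j$-seed, taking hubs to hubs, and induces an isomorphism between the underlying trees. By the choice of these trees, $i=j$ and every hub is fixed. Hence $\varphi$ fixes $R_i^0$ pointwise. By (iii), it also preserves the set of heavy vertices.

We show by induction that $\varphi$ fixes each $R_i^\eta$ pointwise. Limit stages are trivial, so suppose that this holds for $\eta$, let $v\in R_i^{\eta+1}\setminus R_i^\eta$, and put $w=\varphi(v)$. Note that $v\notin T_i$ and $w\notin R_i^\eta$.

If $v$ is nonterminal, it has two $i$-children $c,c'\in R_i^\eta$. They are adjacent to $v$ in $H_i$ by (B), so they are adjacent to $w$ in $H_i+D'$. The edges colored $i$ by (A) lie within $R_i^0$, and $Y_i(c)\subseteq R_i^\eta$ whenever $Y_i(c)$ is defined. Thus (i) shows that $w$ is the parent or a child of $c$. The same applies to $c'$. Since $c$ and $c'$ have no common child, $w=v$.

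If $v$ is terminal, then $w$ is light and has degree $d(v)$ in $H_i+D'$. By (ii), $w\notin T_i$ and $d(w)=d(v)$. The set $N_i(v)$ is fixed pointwise, so $w$ has $d(w)$ heavy neighbors in $R_i^\eta$. Therefore $w$ is terminal and belongs to $R_i^{\eta+1}\setminus R_i^\eta$. The heavy neighbors in $R_i^\eta$ of $v$ in $H_i+D$ are the same as those of $w$ in $H_i+D'$, and this set differs only finitely from $N_i(v)$ and from $N_i(w)$. So $w=v$ by \eqref{eq:diff}.

By Claim \ref{cl:cover}, every vertex outside $L_i$ is fixed, and then by (iii) so is every vertex of $L_i$. This proves Claim \ref{cl:rigid}. Taking $D=D'=\emptyset$ shows that $(H_i)_{i\in I}$ is the required factorization.

For the last assertion of the theorem, take $I=\{1,2,3\}$ and let $W$ be the set of vertices having neither class $1$ nor class $2$. The three classes have the same cardinality, so $|W|=|G|$. For each $v\in W$ choose an edge of color $2$ that joins $v$ to a $2$-child if $v$ is nonterminal, and to a heavy vertex if $v$ is terminal. The chosen edges form a $1$-spare set of cardinality $|G|$, disjoint from $E(H_1)$. By Claim \ref{cl:rigid}, adding its subsets to $H_1$ gives $2^{|G|}$ pairwise non-isomorphic asymmetric factors.
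\end{proof}

A single factor is enough to answer both questions of Stawiski and Wilson \cite[Questions 5 and 7]{sw}.

\begin{cor}
Every graph $G$ satisfying \eqref{star} has an asymmetric factor, and so $D'(G)\le2$. This applies in particular to all graphs of order at most $2^{\aleph_0}$ whose degrees are infinite.
\end{cor}

The number $2^{|G|}$ in Theorem \ref{thm:main} is the number of all factors of $G$. The bound $k\le\delta$ is also best possible: if two vertices have degree $\delta$ and $k>\delta$, then both are isolated in one of the $k$ factors. No weaker condition on the numbers of vertices of each degree can replace \eqref{star}. Indeed, if more than $2^\alpha$ vertices have degree $\alpha$, then adding $(2^\alpha)^+$ disjoint copies of $K_\alpha$ leaves these numbers unchanged and rules out an asymmetric factor. The next proposition shows that the bound $2^\alpha$ cannot be raised even for trees that are assumed to satisfy $D'\le2$.

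\begin{prop}\label{prop:tree}
For every infinite cardinal $\alpha$ there is a tree $T$ of order $(2^\alpha)^+$ and minimum degree $\alpha$ such that $D'(T)\le2$ but $T$ has no asymmetric factor.
\end{prop}
\begin{proof}
Let $\lambda=(2^\alpha)^+$. Take a $\lambda$-regular tree $T_0$, and join each of its vertices $v$ by one edge to a vertex $q_v$ of a new $\alpha$-regular tree $Q_v$. Color each of the trees $T_0$ and $Q_v$ as in Theorem \ref{thm:regular}, and color the joining edges arbitrarily. An automorphism of $T$ preserves $T_0$, which consists of the vertices of degree $\lambda$. If it also preserves the colors, then it fixes $T_0$ pointwise, so it maps each $Q_v$ to itself and is the identity.

Now let $H$ be a factor of $T$. If $H$ contains all edges of some $Q_v$, we can interchange two branches of $Q_v$ at $q_v$. Otherwise each $Q_v$ contains a component of $H$, on the far side of a missing edge. Then $H$ has $\lambda$ components of order at most $\alpha$, two of which must be isomorphic.
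\end{proof}

For regular graphs we can strengthen \cite[Theorem 2]{sw} in another direction. A \emph{self-embedding} of a graph is an injective map from its vertex set to itself that takes edges to edges. (Vertex colorings that break all endomorphisms were studied in \cite{iklp}.) Whether self-embeddings can be broken turns out to depend on a large cardinal. The relation $\alpha\to(\omega)^{<\omega}$ means that for every function from the finite subsets of $\alpha$ to $\{0,1\}$, there is an infinite subset of $\alpha$ on whose finite subsets the function depends only on cardinality. The least such $\alpha$, if there is one, is the first \emph{$\omega$-Erd\H{o}s cardinal}, and it is inaccessible. We will use two facts due to Silver \cite{silver}; see also \cite{es} and \cite[Chapter 17]{jech}.
\begin{itemize}
\item If $\alpha\not\to(\omega)^{<\omega}$, there is a function $f$ from the finite subsets of $\alpha$ to $\omega$ such that no sequence $\xi_0<\xi_1<\cdots$ in $\alpha$ satisfies $f(\{\xi_0,\dots,\xi_n\})=f(\{\xi_1,\dots,\xi_{n+1}\})$ for all $n$.
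\item If $\alpha\to(\omega)^{<\omega}$, every structure in a countable language whose universe includes $\alpha$ has a sequence of order indiscernibles $\xi_0<\xi_1<\cdots$ in $\alpha$.
\end{itemize}
That this cardinal governs embeddings between trees was discovered by Shelah \cite{shelah82}, and the proof below adapts his ideas. The use of indiscernibles for such purposes is attributed to Schimmerling in \cite{es}.

\begin{thm}\label{thm:embed}
Let $\alpha$ be an infinite cardinal. If $\alpha\not\to(\omega)^{<\omega}$, then every connected $\alpha$-regular graph has a spanning forest whose only self-embedding is the identity. If $\alpha\to(\omega)^{<\omega}$, then every edge coloring of the $\alpha$-regular tree with countably many colors is preserved by a nontrivial self-embedding, and so this tree has no such forest.
\end{thm}
\begin{proof}
First suppose that $\alpha\not\to(\omega)^{<\omega}$, and let $f$ be as above. The \emph{type} of a nonempty finite sequence $s$ in $\alpha$ records its length, the order relations between its terms, and, for every set of positions, the value of $f$ on the terms in those positions. Number the countably many types by positive integers, and let $n(s)$ be the number of the type of $s$.

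We build a forest $F$ with these sequences as its \emph{main} vertices. Join $s$ to each one-term extension $t$ by a path made of consecutive \emph{segments}: one of length $4$, then $n(t)$ of length $5$, then one of length $6$. Attach a leaf to each inner vertex of this path at which two segments meet. The forest $F$ has $\alpha$ components, each of order $\alpha$. Every such forest is isomorphic to a factor of the $\alpha$-regular tree, as shown in the proof of \cite[Lemma 1]{sw}. Every connected $\alpha$-regular graph has an $\alpha$-regular spanning tree \cite[Theorem 2$'$]{at}. So it suffices to show that a self-embedding $\varphi$ of $F$ is the identity.

The ends of the segments are exactly the vertices of degree at least three, so $\varphi$ maps this set into itself. Two segments have total length at least $8$, so $\varphi$ maps each segment onto a segment of the same length. A path with segment lengths $4,5,\dots,5,6$ must run from a main vertex to a one-term extension of it. Hence $\varphi$ maps main vertices to main vertices, and if $t$ is a one-term extension of a main vertex $s$, then $\varphi(t)$ is a one-term extension of $\varphi(s)$ with the same type as $t$. In particular $\varphi$ preserves the lengths of sequences.

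Suppose that $\varphi$ moves a main vertex, and let $u\cat\langle\xi_0\rangle$ be a shortest one, where $u$ may be empty. We can then define $\xi_1,\xi_2,\dots$ recursively by
\[
\varphi(u\cat\langle\xi_0,\dots,\xi_n\rangle)=u\cat\langle\xi_1,\dots,\xi_{n+1}\rangle ,
\]
and $\xi_1\ne\xi_0$. Since types are preserved, this sequence of ordinals is strictly monotone, hence increasing, and it contradicts the choice of $f$. So $\varphi$ fixes the main vertices, hence the paths between them, and hence by injectivity the leaves.

Now suppose that $\alpha\to(\omega)^{<\omega}$. Identify the $\alpha$-regular tree with the tree of all finite sequences in $\alpha$, and let $c(s)\in\omega$ be the color of the edge from a nonempty sequence $s$ to its predecessor. By recursion on the ordinal $\rho$, let $s\le_\rho t$ mean that for each $\sigma<\rho$ there is an injection $g\colon\alpha\to\alpha$ such that for all $\gamma<\alpha$,
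\begin{equation}\label{eq:match}
c(s\cat\langle\gamma\rangle)=c(t\cat\langle g(\gamma)\rangle)\quad\text{and}\quad s\cat\langle\gamma\rangle\le_\sigma t\cat\langle g(\gamma)\rangle .
\end{equation}
These relations decrease with $\rho$, so they stabilize at a relation $\preceq$. If $s\preceq t$, then choosing such injections level by level gives a color-preserving embedding of the subtree above $s$ into the subtree above $t$ that takes $s$ to $t$.

Let $\theta$ be a sufficiently large limit ordinal, and expand $(V_\theta,\in)$ by a constant for $c$ and by Skolem functions. Let $\xi_0<\xi_1<\cdots$ be indiscernibles in $\alpha$ for this structure, and let $N$ be their Skolem hull. The shift $\xi_n\mapsto\xi_{n+1}$ extends to an elementary embedding $j\colon N\to N$, which fixes $c$, $\alpha$, and each natural number. We claim that $s\preceq j(s)$ for every vertex $s\in N$.

If not, choose a vertex $s\in N$ and an ordinal $\sigma$ with $s\not\le_{\sigma+1}j(s)$, taking $\sigma$ as small as possible, and put $t=j(s)$. Then $\sigma\in N$, and no injection satisfies \eqref{eq:match} for this $\sigma$. Define a partial function $g$ recursively by letting $g(\gamma)$ be the least unused value satisfying \eqref{eq:match}, stopping if there is none. Then $g\in N$. We show by induction on $\gamma\in N\cap\alpha$ that $g(\gamma)$ is defined and at most $j(\gamma)$. For every $\beta<\gamma$ in $N$, the value $g(\beta)$ is defined and less than $j(\gamma)$. By elementarity this holds for every $\beta<\gamma$, so $j(\gamma)$ is unused at step $\gamma$. Moreover $j(s\cat\langle\gamma\rangle)=t\cat\langle j(\gamma)\rangle$, so the value $j(\gamma)$ satisfies the first part of \eqref{eq:match} because $j$ fixes colors, and the second by the minimality of $\sigma$. This completes the induction. By elementarity $g$ is defined on all of $\alpha$, a contradiction.

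Thus $\langle\xi_n\rangle\preceq\langle\xi_{n+1}\rangle$ and $c(\langle\xi_n\rangle)=c(\langle\xi_{n+1}\rangle)$ for all $n$. Embedding the subtree above each $\langle\xi_n\rangle$ into the next one, and fixing all other vertices, gives the desired self-embedding.
\end{proof}

Theorems \ref{thm:regular} and \ref{thm:main} cover every $k$ with $2\le k\le\delta$ for connected regular graphs. For other graphs one value is missing, because rules (C) and (D) need a third color, and we have not been able to remove it.

\begin{question}
Does every graph satisfying \eqref{star} have a factorization into two asymmetric factors?
\end{question}

We also do not have a full description of the graphs with infinite minimum degree that have an asymmetric factor. The obstruction in Proposition \ref{prop:tree} relies on bridges, which suggests the following question.

\begin{question}
Does every $2$-edge-connected graph $G$ with infinite minimum degree and $D'(G)\le2$ have an asymmetric factor?
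\end{question}

\end{document}
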